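# On the optimal cutoff rate of the $\varepsilon$–Euler–Maruyama scheme for time-inhomogeneous jump-driven SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the strong error of the Euler scheme for SDEs driven by a time-inhomogeneous Poisson random measure, when the jumps smaller than $\varepsilon$ are replaced by Gaussian variables. For scalar equations and $n$ time steps, Bossy and Maurer bounded the $L^p$-cost of this replacement by $\varepsilon\sqrt n$. We show that it is at most $\varepsilon$ times a fixed power of $\log(1/\varepsilon)$, uniformly in $n$. The result holds in every dimension, for every $p\ge2$ and for Lipschitz coefficients. It requires no ellipticity, and no product structure or time regularity of the jump term. The coupling anticipates the noise. For scalar equations we also treat couplings adapted to the noise, and obtain the rate $\min(\varepsilon\sqrt n,\varepsilon^{1-\beta/6})$ up to a logarithm, where $\beta$ is the activity index of the jumps. Both rates are optimal up to logarithmic factors.

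***Keywords—*** SDEs with jumps; Euler–Maruyama scheme; Gaussian approximation of small jumps; strong rate of convergence; adapted couplings.

## 1 Introduction

This paper concerns the simulation of the $\mathbb R^d$-valued equation
$$X_t=X_0+\int_0^ta(s,X_s)\,ds+\int_0^tb(s,X_s)\,dW_s+\int_0^t\!\!\int c(s,X_{s^-},z)\,\widetilde N(ds,dz),\qquad t\le T.\tag{1.1}$$
Here $W$ is a Brownian motion, $z$ ranges over a Euclidean space, and $\widetilde N$ is a compensated Poisson random measure with intensity $\nu_s(dz)ds$. The $\varepsilon$-Euler–Maruyama scheme freezes the state on each of $n$ time steps and simulates the jumps with $|z|\ge\varepsilon$. It replaces the other jumps by a Gaussian vector with the same covariance.

### 1.1 Motivations from simulation

Suppose, for this discussion, that for some $\beta\in(0,2)$
$$|c(t,x,z)|\le C|z|(1+|x|)\ \ (|z|\le1),\qquad \int_0^T\nu_t(|z|\ge r)\,dt\le Cr^{-\beta}\ \ (r\le1).\tag{1.2}$$
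One trajectory then uses $O(n+\varepsilon^{-\beta})$ random variables on average. An error term $\varepsilon\sqrt n$ forces $\varepsilon\le 1/n$ if the root mean square error is to be $n^{-1/2}$. For $\beta>1$ the jumps then dominate the cost. We show that a much larger cutoff gives the same accuracy.

### 1.2 Gaussian approximation of small jumps

**Coupling one step at a time.** The Gaussian substitute is due to Asmussen and Rosiński [2]. Fournier [12] coupled it optimally with the small jumps on each step, and obtained the $L^2$-error $n^{-1/2}+\varepsilon\sqrt n$ for scalar equations $dX=f(X_-)dL$. Zhang [21] developed a multidimensional version of this approach.

Bossy and Maurer [7, Theorem 3.5 and Corollary 3.6] proved the term $\varepsilon\sqrt n$ for (1.1), with $d=1$ and any $p\ge2$. They assume infinite activity, absolute continuity of the small jumps, and an additional moment condition. Their theorem is our starting point. For a time-dependent cutoff with $O(n)$ simulated jumps, Platonov and Knopova [18] give a small-jump error $n^{-1/\beta+1/2-1/(2p)+o(1)}$.

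**Coupling many steps at once.** The Komlós–Major–Tusnády (KMT) construction [14, 20] couples whole paths. It is not adapted, so it cannot be inserted directly in a stochastic integral. Dereich [11, Theorem 3.1] applied it on blocks, for multiplicative Lévy noise with a uniformly elliptic Lévy measure and $p=2$. Optimising his block length gives the term $\varepsilon^{1-\beta/4}$, up to logarithms.

Konakov, Kucher and Mammen [15] couple Markov chains and diffusions through their transition densities. Adapted couplings are the subject of causal optimal transport [17]; see [4] for a Donsker theorem in a related distance that allows a time lag.

### 1.3 Plan of the paper and main techniques

Section 2 introduces the scheme. Section 3 states the results and proves the upper bounds. Section 4 proves the lower bounds.

For the general bound, we shrink the small jumps by stages while preserving their covariance. Each stage is a curve of laws on path space. We reduce the velocity of this curve by subtracting divergence-free vector fields attached to dyadic blocks of jumps. The dyadic organisation is inspired by [14], and Gaussian integration by parts along a control goes back to Bismut [5]. Since the noise may be degenerate and irregular in time, each control uses only a selected set of future jumps. The selection borrows online leverage scores, and their log-determinant bound, from Cohen, Musco and Pachocki [10].

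For adapted couplings we use a Skorokhod embedding, read with a delay that is stabilised by feedback. The lower bounds come from a cubic functional of the path.

### 1.4 Summary of main results

Under (1.2), and omitting logarithms, the bounds compare as follows. The last column gives the number of simulated jumps that makes the small-jump error of order $n^{-1/2}$.

| Result | Setting | Small-jump error | Jumps |
|---|---|---|---|
| Bossy–Maurer | $d=1$, adapted | $\varepsilon\sqrt n$ | $n^\beta$ |
| Dereich | multiplicative, elliptic noise, $p=2$ | $\varepsilon^{1-\beta/4}$ | $n^{2\beta/(4-\beta)}$ |
| Theorem 3.3 | $d=1$, adapted | $\varepsilon\sqrt n\wedge\varepsilon^{1-\beta/6}$ | $n^{3\beta/(6-\beta)}$ |
| Theorem 3.2 | any $d$ | $\varepsilon$ | $n^{\beta/2}$ |

Theorem 3.4 shows that the last two error bounds are optimal.

### Notations

- We write $x\preccurlyeq y$ if $x\le Cy$, where $C$ depends on neither the grid nor the cutoff.
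- $\|\cdot\|_p$ is the $L^p(\Omega)$-norm, and $Y^*$ is the supremum over time of $|Y|$.
- The grid is $0=t_0<\dots<t_n=T$, and $\underline s=t_{i-1}$ for $s\in(t_{i-1},t_i]$.
- $\mathcal W_p$ is the Wasserstein distance between the laws of finite sequences, for the norm $\max_i|x_i|$.

## 2 Preliminaries and schemes

We take $X_0$, $W$ and $N$ independent, and let $(\mathcal F_t)$ be the filtration they generate.

### 2.1 Wellposedness and stability

**Hypothesis $\mathbf H(p)$.** *Let $p\ge2$, $\gamma\in(0,1]$ and $X_0\in L^p$. The coefficients are measurable and satisfy*
$$|a(t,x)-a(s,y)|+|b(t,x)-b(s,y)|\le L_0(|t-s|^\gamma+|x-y|),$$
$$|c(t,x,z)-c(t,y,z)|\le L(t,z)|x-y|,\qquad|c(t,0,z)|\le L(t,z).$$
*The function $\psi_p(t)=\big(\int L^2d\nu_t\big)^{p/2}+\int L^pd\nu_t$ is integrable on $[0,T]$.*

Under this hypothesis (1.1) has a unique solution, and $X^*\in L^p$ [8, 16]. For predictable $U$, set
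$$\mathcal I_{u,t}(U)=\int_u^ta(\underline s,U_s)ds+\int_u^tb(\underline s,U_s)dW_s+\int_u^t\!\!\int c(s,U_s,z)\widetilde N(ds,dz).$$
The Euler–Peano scheme is $\widetilde X_t=X_0+\mathcal I_{0,t}(\widetilde X_{\underline\cdot})$.

Kunita's inequality [8, 16] bounds the $p$-th moment of the supremum of $\iint f\,d\widetilde N$ by a constant times $\mathbb E(\iint|f|^2d\nu\,ds)^{p/2}+\mathbb E\iint|f|^pd\nu\,ds$. Together with the Burkholder–Davis–Gundy inequality, it gives
$$\mathbb E\sup_{u\le r\le t}|\mathcal I_{u,r}(U)-\mathcal I_{u,r}(U')|^p\preccurlyeq\int_u^t(1+\psi_p(s))\,\mathbb E|U_s-U'_s|^pds.\tag{2.1}$$
The same bound holds for $\mathcal I(U)$ alone, with $1+|U|$ on the right. Gronwall's lemma then yields three standard facts.

- **(S1)** $\|\widetilde X^*\|_p\preccurlyeq1$.
- **(S2)** If an adapted sequence satisfies $X'_{t_i}=X_0+\mathcal I_{0,t_i}(X'_{\underline\cdot})+S_i$, then $\|\max_i|X'_{t_i}-\widetilde X_{t_i}|\|_p\preccurlyeq\|S^*\|_p$.
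- **(S3)** If two Euler–Peano schemes use the same coefficients and noise after a stopping time, their uniform $L^p$-distance is at most a constant times their distance at that time and at the earlier grid points.

### 2.2 The $\varepsilon$-Euler–Maruyama scheme and its versions

Let
$$Y_i(x)=\int_{t_{i-1}}^{t_i}\!\int_{|z|<\varepsilon}c(s,x,z)\widetilde N(ds,dz),$$
and let $\mathsf V_i(x)$ be its covariance matrix. Let $\Phi_i(x)=\mathcal I_{t_{i-1},t_i}(x)-Y_i(x)$ collect the drift, the Brownian term and the compensated large jumps. The scheme of [7] is $\overline X^\varepsilon_{t_0}=X_0$ and
$$\overline X^\varepsilon_{t_i}=\overline X^\varepsilon_{t_{i-1}}+\Phi_i(\overline X^\varepsilon_{t_{i-1}})+\mathsf V_i(\overline X^\varepsilon_{t_{i-1}})^{1/2}\,\mathsf g_i,$$
where the $\mathsf g_i$ are independent standard Gaussian vectors. The proof of (S1) also gives $\|(\overline X^\varepsilon)^*\|_p\preccurlyeq1$.

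A *version* of the scheme is a sequence $(\widehat X_{t_i})_{i\le n}$ on $\Omega$ with the same joint law as $(\overline X^\varepsilon_{t_i})_{i\le n}$. It is *adapted* if each $\widehat X_{t_i}$ is $\mathcal F_{t_i}$-measurable. The version built in [7] is adapted. We write
$$\mathrm{Err}_p(\widehat X)=\Big\|\max_{i\le n}|X_{t_i}-\widehat X_{t_i}|\Big\|_p.$$

The Brownian bridges of $W$ over the grid intervals are independent of one another, of the grid increments of $W$, and of $(X_0,N)$. The $i$-th bridge therefore supplies countably many $\mathcal F_{t_i}$-measurable *auxiliary* uniform variables.

The size of the small jumps is measured by
$$\omega(t,z)=\sup_x\frac{|c(t,x,z)|}{1+|x|}\le L(t,z),\qquad\omega_\varepsilon=\sup_{t,\,|z|<\varepsilon}\omega(t,z),\qquad\sigma_\varepsilon^2=\int_0^T\!\!\int_{|z|<\varepsilon}\omega^2d\nu_t\,dt.$$

## 3 Strong convergence

As in [7], we pass through $\widetilde X$. Set
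$$\Psi_i=\int_{t_{i-1}}^{t_i}(1+\psi_p(s))\,ds,\qquad\mathsf e_n=\max_i(t_i-t_{i-1})^\gamma+\Big(\sum_i\Psi_i^2\Big)^{1/p}.$$
The next lemma is [7, Lemma 3.1], written for a general grid and dimension.

**Lemma 3.1.** *Under $\mathbf H(p)$, $\|(X-\widetilde X)^*\|_p\preccurlyeq\mathsf e_n$.*

On the uniform grid, if $\psi_p\in L^{1+\zeta}$ with $\zeta\in(0,1]$, Hölder's inequality gives the rate of [7], namely $\mathsf e_n\preccurlyeq n^{-(\gamma\wedge\frac{2\zeta}{p(1+\zeta)})}$. On the grid with equal $\Psi_i$, one has $\mathsf e_n\preccurlyeq n^{-(\gamma\wedge1/p)}$ under $\mathbf H(p)$ alone.

### 3.1 Main results

**Theorem 3.2 (Strong convergence in every dimension).** *Assume $\mathbf H(p)$, and let $\delta\in(0,1/2]$ satisfy $\delta\ge\omega_\varepsilon$. For every grid there is a version of the scheme such that*
$$\mathrm{Err}_p(\widehat X)\preccurlyeq\mathsf e_n+\delta\log^{14}(1/\delta).$$

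**Theorem 3.3 (Adapted versions).** *Assume $\mathbf H(p)$ and $d=1$. Let $\delta\ge\omega_\varepsilon$ be positive and let $\sigma\ge\max(\sigma_\varepsilon,e\delta)$. For every grid there is an adapted version such that*
$$\mathrm{Err}_p(\widehat X)\preccurlyeq\mathsf e_n+\min\Big\{\delta\sqrt n,\ \delta^{2/3}\sigma^{1/3}\log^{2/3}(\sigma/\delta)\Big\}.$$

In both theorems the constants are independent of $\delta$ and $\sigma$. They depend on $(c,\nu)$ only through $\|\psi_p\|_{L^1}$.

**Theorem 3.4 (Optimality).** *For each $\beta\in(0,2)$ there exist a scalar equation, a sequence $\varepsilon_j\to0$ and a constant $c_\beta>0$ with the following properties. The equation satisfies (1.2) and $\mathbf H(p)$ for all $p$, and $\widetilde X=X$. For every $j$ and every uniform grid:*

1. *every version of $\overline X^{\varepsilon_j}$ satisfies $\mathrm{Err}_2\ge c_\beta\,\varepsilon_j$;*
2. *every adapted version satisfies $\mathrm{Err}_2\ge c_\beta\min\{\varepsilon_j\sqrt n,\ \varepsilon_j^{1-\beta/6}\}$.*

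Under (1.2) we have $\omega_\varepsilon\preccurlyeq\varepsilon$ and $\sigma_\varepsilon^2\preccurlyeq\varepsilon^{2-\beta}$, which gives the following consequence.

**Corollary 3.5 (Choice of $\varepsilon$).** *Assume $\mathbf H(p)$ and (1.2). For small $\varepsilon$, the second terms in Theorems 3.2 and 3.3 can be taken to be*
$$\varepsilon\log^{14}(1/\varepsilon)\qquad\text{and}\qquad\min\{\varepsilon\sqrt n,\ \varepsilon^{1-\beta/6}\log^{2/3}(1/\varepsilon)\}.$$
*If $\mathsf e_n\preccurlyeq n^{-1/p}$, the choice $\varepsilon=n^{-1/p}(\log n)^{-14}$ gives a version with error $O(n^{-1/p})$. The mean number of simulated jumps is then $O(n^{\beta/p}\log^{14\beta}n)=o(n)$.*

### 3.2 Proofs preamble

We use four published results.

**(P1) Burkholder's inequalities [9].** Let $q\ge2$, and let $M$ be a martingale started at $0$ with differences $d_k$. Then $\|M^*\|_q$ is bounded by $C_q\|(\sum|d_k|^2)^{1/2}\|_q$, and also by $C_q\|(\sum\mathbb E_{k-1}|d_k|^2)^{1/2}\|_q+C_q(\sum\mathbb E|d_k|^q)^{1/q}$.

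**(P2) Superposition principle [1, Theorem 8.2.1].** Let $(\pi_\theta)$ be a weakly continuous curve of probability measures on a finite-dimensional space. Suppose that $\frac d{d\theta}\int Fd\pi_\theta=\int\nabla F\cdot u_\theta\,d\pi_\theta$ for all $F\in C_c^\infty$, with $\iint|u_\theta|^pd\pi_\theta d\theta<\infty$. Then the $\pi_\theta$ are the marginals of a random integral curve of $u$. Hence, for any norm,
$$\mathcal W_p(\pi_{\theta_0},\pi_{\theta_1})\le\int_{\theta_0}^{\theta_1}\|u_\theta\|_{L^p(\pi_\theta)}d\theta.$$

**(P3) Skorokhod embedding [13, Appendix I].** A centred real variable $y$ has the law of $B_\tau$, where $\tau$ is a randomised stopping time of a Brownian motion $B$. One has $\mathbb E\tau=\mathbb Ey^2$ and $\mathbb E\tau^q\le C_q\mathbb E|y|^{2q}$ for $q\ge1$. The usual two-point construction is measurable in the law of $y$.

**(P4) Bobkov's bound [6, Theorem 1.1].** For independent centred real variables $y_k$ with total variance $v>0$,
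$$\mathcal W_p\Big(\sum y_k,\mathcal N(0,v)\Big)^p\le C_p\,v^{-1}\sum\mathbb E|y_k|^{p+2}.$$

### 3.3 Proof of Lemma 3.1

The process $X$ differs from $X_0+\mathcal I_{0,\cdot}(X_-)$ by $O(\max_i(t_i-t_{i-1})^\gamma)$ in the uniform $L^p$-norm. On the $i$-th step, $\mathbb E|\widetilde X_{s^-}-\widetilde X_{\underline s}|^p\preccurlyeq\Psi_i$. Hence (2.1) gives
$$\mathbb E\sup_{s\le t}|X_s-\widetilde X_s|^p\preccurlyeq\mathsf e_n^p+\int_0^t(1+\psi_p(s))\,\mathbb E|X_s-\widetilde X_s|^pds,$$
and Gronwall's lemma concludes. ∎

### 3.4 Proof of Theorem 3.2

#### 3.4.1 Splitting the jumps

Let $\mathcal T$ be a measurable set of pairs $(t,z)$ on which $\delta/2<\omega\le\delta$. A *splitting at scale $\delta$* replaces, on $\mathcal T$, the jump $c$ of intensity $\nu$ by two jumps $\frac25c$ and $-\frac15c$, each of intensity $5\nu$. The space of the variable $z$ is enlarged accordingly, and $L$ is rescaled in the same way as $|c|$. We have
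$$5\big(\tfrac25-\tfrac15\big)=1,\qquad5\big(\tfrac4{25}+\tfrac1{25}\big)=1,\qquad5\big((\tfrac25)^p+(\tfrac15)^p\big)\le1.$$
So a splitting preserves the compensator and the covariance, and does not increase $\psi_p$. The new jumps have $\omega<\delta/2$.

**Proposition 3.6.** *A splitting at scale $\delta\le1/2$ moves the law of $(\widetilde X_{t_i})_{i\le n}$ by at most $C\delta\log^{14}(1/\delta)$ in $\mathcal W_p$.*

This proposition implies the theorem. At stage $j\ge0$, split those small jumps, including the ones created earlier, for which $2^{-j-1}\delta<\omega\le2^{-j}\delta$. The total displacement is $O(\delta\log^{14}(1/\delta))$.

After stage $j$, all small jumps have $\omega\le2^{-j-1}\delta$. Their covariance on step $i$ is still $\mathsf V_i(x)$, a continuous function of $x$. By the Lévy–Khintchine formula, if $x_j\to x$, their compensated sum at $x_j$ converges in law to $\mathcal N(0,\mathsf V_i(x))$. The Euler–Peano chains therefore converge in law to the scheme. Lower semicontinuity of $\mathcal W_p$ gives
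$$\mathcal W_p\big((\widetilde X_{t_i})_i,(\overline X^\varepsilon_{t_i})_i\big)\preccurlyeq\delta\log^{14}(1/\delta).$$
An auxiliary uniform variable realises an optimal coupling on $\Omega$, and Lemma 3.1 completes the argument.

#### 3.4.2 Proof of Proposition 3.6: reduction to short intervals

By (S1), we may assume that $\delta$ is small. Put
$$\Lambda=\log(1/\delta),\qquad\kappa=\Lambda^{-3},\qquad h(J)=\int_J\Big(1+\int L^2d\nu_t\Big)dt.$$

We drive both equations by a Poisson measure whose intensity on $\mathcal T$ is $10\nu$, and call its atoms in $\mathcal T$ *treated*. A treated atom carries an independent label $\eta$ and produces the jump $\frac{1+3\eta}{10}c$. Before splitting, $\eta=3$ with probability $1/10$ and $\eta=-1/3$ otherwise. After splitting, $\eta$ is a symmetric sign. Both laws have mean $0$ and variance $1$.

Call an atom, treated or not, *rough* if $L>\kappa$. The number $N_R$ of rough atoms has mean $O(\kappa^{-2})$. Their compensator is a drift whose Lipschitz constant at time $t$ is at most $\kappa^{-1}\int L^2d\nu_t$.

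**Proposition 3.7.** *Let $h((u,u'])\le\kappa^2$. Run the Euler–Peano scheme on $(u,u']$ with the rough atoms removed and their compensator kept. Start from deterministic values at $u$ and at the last grid point not after $u$, both of norm at most $w-1$. Let $\mathbf X$ list the values at the grid points of $(u,u']$ and at $u'$.*

*Then replacing either label law by $\mathcal N(0,1)$ moves the law of $\mathbf X$ by at most $Cw\delta\Lambda^8$ in $\mathcal W_p$.*

This is proved in Section 3.5. To deduce Proposition 3.6, cut $[0,T]$ into $O(\kappa^{-2})$ deterministic intervals of $h$-mass at most $\kappa^2$. Refine this partition by the times of the rough atoms. Denote the resulting times by $0=\tau_0\le\tau_1\le\cdots$, with $\tau_e=T$ for large $e$. Let $X^{(e)}$ use the new labels up to time $\tau_e$ and the old labels afterwards.

We couple $X^{(e-1)}$ and $X^{(e)}$ as follows.

- They coincide up to $\tau_{e-1}$.
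- Given this past and $\tau_e$, they are coupled on $(\tau_{e-1},\tau_e)$ by two applications of Proposition 3.7. Optimal couplings can be chosen measurably [19, Corollary 5.22].
- They use the same rough atom at $\tau_e$, if there is one, each with its own label.
- They use the same noise after $\tau_e$.

Let $L_{(e)}$ be the value of $L$ at that rough atom, or $0$ if there is none. The atom multiplies the discrepancy by at most $1+L_{(e)}$. Its labels add at most $2\delta(1+|X^{(e)}_{\underline{\tau_e}}|)$, whose conditional $L^p$-norm is $O(w\delta)$. Moreover,
$$\mathbb E[L_{(e)}^p\mid\mathcal F_{\tau_{e-1}}]\le10\iint L^pd\nu\,dt\preccurlyeq1.$$
Let $\bar w$ be $1$ plus the supremum norm of the scheme with new labels throughout. By (S3),
$$\mathcal W_p(X^{(e-1)},X^{(e)})\preccurlyeq\delta\Lambda^8\,\|\bar w\mathbf 1_{\{\tau_{e-1}<T\}}\|_p.\tag{3.1}$$

Next, $\mathbb E[\bar w^pe^{\kappa^2N_R}]\preccurlyeq1$. Indeed $\mathbb Ee^{\kappa^2N_R}\preccurlyeq1$, and tilting by $e^{\kappa^2N_R}$ multiplies the intensity of the rough atoms by $e^{\kappa^2}$. This adds a drift bounded by $C\kappa(1+|x|)\int L^2d\nu_t$, so (S1) still holds under the tilted law.

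Finally, $\tau_{e-1}<T$ forces $N_R\ge e-C\kappa^{-2}$. The norm in (3.1) is therefore $O(\exp(-\kappa^2e/p))$. Summing over $e$ gives $O(\delta\Lambda^8\kappa^{-2})=O(\delta\Lambda^{14})$. ∎

### 3.5 Proof of Proposition 3.7

Put $\varrho=w\delta$. By stability, we may mollify the coefficients in $x$ and discard the untreated jumps with very small $L$, together with their compensator. So we assume that the coefficients are $C^1$ in $x$ and that the intensity is finite. The growth bounds change by a factor of at most $2$, and no constant below depends on these approximations.

#### 3.5.1 A curve of laws

Let $\mu$ be the label law under consideration. Independently for each treated atom, use a Gaussian label with probability $\theta$, and a $\mu$-label otherwise. In this section $X$ denotes the resulting scheme, and $\pi_\theta$ denotes the law of $\mathbf X$.

Let $(T_k,z_k)_{k\le m}$ be the atoms with Gaussian labels, in time order, and let $\xi_k$ be their labels. Note that $L_k:=L(T_k,z_k)\ge\delta/2$. Let $\mathcal D$ be generated by all the randomness except the values $\xi_k$. Given $\mathcal D$, the vector $\xi$ is standard Gaussian in $\mathbb R^m$, and $X_t$ is a $C^1$ function of $\xi$ whose gradient has polynomial growth.

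The label $\xi_k$ enters the equation through the term $v_k\xi_k$, where $v_k=\frac3{10}c(T_k,X_{\underline{T_k}},z_k)$. With $\partial_k=\partial/\partial\xi_k$,
$$\partial_kX_t=v_k\mathbf 1_{\{t\ge T_k\}}+\mathcal B_t(\partial_kX_{\underline\cdot}).\tag{3.2}$$
Here $\mathcal B(U)$ is obtained from the integrals in the equation by replacing each coefficient by its Jacobian at $X_{\underline s}$, applied to $U_s$. Since $h\le\kappa^2$ and the remaining atoms have $L\le\kappa$, Kunita's inequality gives
$$\|\mathcal B(U)^*\|_p\le C\kappa\|U^*\|_p\qquad\text{for predictable }U.\tag{3.3}$$

Let $\varphi$ be the standard Gaussian density, and put $\mathsf q=\mathcal N(0,1)-\mu$. Define
$$H_j(s)=\frac1{\varphi(s)}\int_{y>s}\frac{(y-s)^j}{j!}\,\mathsf q(dy),\qquad j=0,1,2.$$
These functions are bounded. For $s>3$ this is a Gaussian tail estimate. For $s<-3$, first use the fact that $\mathsf q$ annihilates polynomials of degree at most two. With $\partial^*f=sf-f'$, we have $\partial^*H_2=H_1$ and $\partial^*H_1=H_0$ almost everywhere. Also $\int G\,d\mathsf q=\int G'H_0\varphi\,ds$.

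Given the treated atoms, $\mathbb EF(\mathbf X)$ is a polynomial in $\theta$. Differentiating it one atom at a time gives, for $F\in C_c^\infty$,
$$\frac d{d\theta}\mathbb EF(\mathbf X)=\frac1\theta\,\mathbb E[\nabla F(\mathbf X)\cdot\mathbf D^0],\qquad D^0=\sum_{k\le m}H_0(\xi_k)\,\partial_kX.\tag{3.4}$$
Bold letters denote sampling at the times that define $\mathbf X$. We will construct a process $D$ such that, uniformly in $\theta$,
$$\mathbb E[\nabla F(\mathbf X)\cdot\mathbf D]=\mathbb E[\nabla F(\mathbf X)\cdot\mathbf D^0]\ \text{ for all }F,\qquad\|D^*\|_p\preccurlyeq\Lambda^7\varrho.\tag{3.5}$$

This suffices. Take $\theta_0=\delta^{2p+2}$. Applying (P2) with the velocity $\theta^{-1}\mathbb E[\mathbf D\mid\mathbf X]$ gives $\mathcal W_p(\pi_{\theta_0},\pi_1)\preccurlyeq\Lambda^8\varrho$. The mean number of treated atoms is $O(\delta^{-2})$. So the natural coupling of $\pi_0$ and $\pi_{\theta_0}$ is exact outside an event of probability $O(\delta^{2p})$. As $\|X^*\|_{2p}\preccurlyeq w$, we get $\mathcal W_p(\pi_0,\pi_{\theta_0})\preccurlyeq\varrho$.

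#### 3.5.2 Selecting future jumps

We want to reproduce the effect of $\xi_k$ by small shifts of later labels. For each $k$ we construct sets $\mathcal A^k_l\subset\{k,\dots,l\}$ of *active* indices, increasing in $l$, starting from $\mathcal A_k^k=\{k\}$. At the same time we construct the solution $X^k$ of the same equation with the active labels set to zero. Put
$$v_j^k=\tfrac3{10}c(T_j,X^k_{\underline{T_j}},z_j),\qquad\lambda^k_l=\Lambda^3\varrho^2|\mathcal A^k_l|\sum_{j=k}^lL_j^2,$$
$$\Gamma^k_l=\lambda_l^k\,\mathrm{Id}+\sum_{j\in\mathcal A^k_l}v^k_j(v^k_j)^\top,\qquad\alpha^k_l=v_k^\top(\Gamma^k_l)^{-1}v_k.$$
An index $l>k$ is declared active when
$$(v_l^k)^\top(\Gamma^k_{l-1})^{-1}v^k_l>\Lambda^{-3}\alpha^k_{l-1}.\tag{3.6}$$
This decision does not use $\xi_l$. We have $v^k_k=v_k$, and $\alpha_l^k\in[0,1]$ is nonincreasing in $l$.

Define vectors $\phi^k_l\in\mathbb R^m$ as follows. The vector $\phi^k_k$ is the $k$-th basis vector, and for $l>k$
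$$(\phi^k_l)_j=\mathbf 1_{\{j\in\mathcal A_l^k\}}(v^k_j)^\top(\Gamma_l^k)^{-1}v_k.$$
For $l>k$, dropping the indices $k$ and $l$, we have $|\phi|^2+\lambda|\Gamma^{-1}v_k|^2=\alpha$ and $\sum_j\phi_jv_j^k=v_k-\lambda\Gamma^{-1}v_k$. Hence
$$|\phi^k_l|^2\le\alpha^k_l,\qquad\Big|\sum_j(\phi^k_l)_jv^k_j-v_k\Big|\le(\lambda_l^k\alpha^k_l)^{1/2}.\tag{3.7}$$

Using $X^k$ in place of $X$ gives the following independence property.

**(I)** *For each set $A$, the event $\{\mathcal A^k_m=A\}$ depends only on $\mathcal D$ and $(\xi_j)_{j\notin A}$. On this event, so do $v_k$ and all the $\phi^k_l$, and the latter are supported in $A$.*

To see this, solve the equation with the labels in $A$ set to zero, and check whether (3.6) returns $A$. Consequently, given $\mathcal D$, the active set and the inactive labels, the active labels are independent standard Gaussians and the $\phi^k_l$ are constant.

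#### 3.5.3 Pathwise bounds

Call an event *negligible* if its probability is $O(\delta^K)$ for every $K$. Define
$$\hat h(J)=h(J)+\sum L^2(1+\eta^2),$$
where the sum is over the atoms with time in $J$, and $\eta=0$ for untreated atoms. Since $L\le\kappa$ and $h\le\kappa^2$, the exponential formula for Poisson measures gives $\mathbb E\exp(\hat h((u,u'])/4\kappa^2)\preccurlyeq1$. So, outside a negligible event,
$$\hat h((u,u'])\le\kappa^2\Lambda^2=\Lambda^{-4},\qquad\text{and hence}\quad m\le\delta^{-2}.\tag{3.8}$$

Let $Y$ be $X-X^k$ or $\partial_kX$. It is the sum of a forcing term, a drift and a martingale $M$. The forcing term is the sum of $v_j\xi_j$ over the active indices in the first case, and $v_k\mathbf 1_{\{t\ge T_k\}}$ in the second. The drift has variation at most $C\kappa^{-1}|Y_{\underline s}|\,dh$, and
$$d([M]+\langle M\rangle)\le C|Y_{\underline s}|^2d\hat h.$$
Apply Lemma A.1 and use $\kappa^{-1}h\le h^{1/2}$. Outside a negligible event, the drift plus the martingale is bounded at each time $t\ge T_k$ by
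$$C\Lambda\Big(\hat h((T_k,t])^{1/2}\sup_{s\le t}|Y_s|+\delta^2w\Big).$$
By (3.8), the coefficient of the supremum is $O(1/\Lambda)$, so that term can be absorbed.

The same argument applies to $X$ and $X^k$, with $1+|Y|$ in place of $|Y|$. It gives $X^*+(X^k)^*\preccurlyeq w$. Lemma A.1 also applies to the sums $\sum_{j\in\mathcal A^k_l}v_j\xi_j$. Note finally that $\delta^2w\le2\varrho\,\hat h(\{T_k\})^{1/2}$.

We take a union bound over $k\le\delta^{-2}$. Outside a negligible event, for all indices,
$$|v_j|+|v_j^k|+(\partial_jX)^*\preccurlyeq\varrho,\qquad|\partial_jX_t-v_j|\preccurlyeq\Lambda\varrho\,\hat h([T_j,t])^{1/2}\quad(t\ge T_j),\tag{3.9}$$
and $\sup_{t\le T_l}|X_t-X^k_t|\preccurlyeq\Lambda\varrho|\mathcal A^k_l|^{1/2}$. For small $\delta$, the last bound implies
$$\sum_{j=k}^l|v_j-v^k_j|^2\le\lambda^k_l.\tag{3.10}$$
For a given $k$, let $\phi^\circ$ be the vector $\phi$ with its $k$-th coordinate set to zero. By (I), outside a further negligible event,
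$$|(\phi^k_l)^\circ\cdot\xi|\le\Lambda|\phi^k_l|\qquad\text{for all }k\le l\le m.\tag{3.11}$$

Let $\Omega_0$ be the event on which (3.8)–(3.11) hold. All moments of $m$ and of $\max_j(\partial_jX)^*/w$ are bounded by powers of $1/\delta$, and $|\phi^k_l|\le1$ always. So each displacement defined below has $L^{2p}$-norm at most $w\delta^{-C}$. The complement of $\Omega_0$ therefore contributes $O(\varrho)$ to its $L^p$-norm.

#### 3.5.4 The size of the controls

**Lemma 3.8.** *On $\Omega_0$, for all $k\le l\le m$,*
$$|\mathcal A_l^k|\,\alpha^k_l\preccurlyeq\Lambda^4,\qquad A^*:=\max_l\sum_{k\le l}\alpha^k_l\preccurlyeq\Lambda^2.$$

*Proof.* Put $\lambda_0=\delta^2\varrho^2$. By (3.8) and (3.9), the eigenvalues of every $\Gamma^k_l$ lie in $[\lambda_0,\delta^{-5}\lambda_0]$. By (3.6), each activation up to $l$ multiplies the determinant by at least $1+\Lambda^{-3}\alpha_l^k$. Hence $(|\mathcal A^k_l|-1)\Lambda^{-3}\alpha^k_l\le10d\Lambda$, which proves the first bound.

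For the second, fix $l$ and a nonempty set $\mathcal S\subset\{1,\dots,l\}$. For $k\in\mathcal S$, put
$$\Sigma_k=\lambda_0\,\mathrm{Id}+\sum_{j\in\mathcal S,\,j\ge k}v_jv_j^\top,\qquad r_k=\operatorname{tr}\big((\Gamma^k_l)^{-1}\Sigma_k\big).$$
To bound $r_k$, replace $v_j$ by $v^k_j$ using (3.10). The terms $(v_j^k)^\top(\Gamma_l^k)^{-1}v_j^k$ with $j$ active sum to at most $d$. The others are controlled by the failure of (3.6). Thus
$$r_k\le3d+2+2\Lambda^{-3}\sum_{j\in\mathcal S,\,j>k}\alpha^k_{j-1},\qquad\text{so}\qquad\sum_{k\in\mathcal S}r_k\le|\mathcal S|(5d+2\Lambda^{-3}A^*).$$

Since $\Sigma_k\le r_k\Gamma^k_l$ as quadratic forms, $\alpha^k_l\le r_k\,v_k^\top\Sigma_k^{-1}v_k$. Moreover,
$$v_k^\top\Sigma_k^{-1}v_k\le\log\det\Sigma_k-\log\det(\Sigma_k-v_kv_k^\top),$$
and these differences telescope over $\mathcal S$ to at most $5d\Lambda$. The Cauchy–Schwarz inequality now gives
$$|\mathcal S|^2\min_{k\in\mathcal S}\alpha_l^k\le\Big(\sum_{k\in\mathcal S}\sqrt{\alpha^k_l}\Big)^2\preccurlyeq|\mathcal S|\,\Lambda\,(1+\Lambda^{-3}A^*).$$
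So the $i$-th largest of the numbers $(\alpha^k_l)_{k\le l}$ is at most $C\Lambda(1+\Lambda^{-3}A^*)/i$. Summing over $i\le\delta^{-2}$ gives $A^*\le C\Lambda^2+C\Lambda^{-1}A^*$, and the last term can be absorbed. ∎

Write $\partial_\phi=\sum_j\phi_j\partial_j$. The lemma and (3.7) show that, on $\Omega_0$,
$$\sum_j|(\phi_l^k)_j|\preccurlyeq\Lambda^2,\qquad\sum_{k\le l}|\phi^k_l|^2\preccurlyeq\Lambda^2.\tag{3.12}$$
Combining these bounds with (3.7), (3.9) and (3.10), we obtain for $t\ge T_l$
$$|\partial_{\phi^k_l}X_t-v_k|\le2(\lambda_l^k\alpha_l^k)^{1/2}+C\Lambda^3\varrho\,\hat h([T_k,t])^{1/2}\preccurlyeq\Lambda^{7/2}\varrho\,\hat h([T_k,t])^{1/2}.\tag{3.13}$$

#### 3.5.5 Divergence-free corrections

For constant vectors $\phi,\chi\in\mathbb R^m$, let $\partial_\phi^*=\phi\cdot\xi-\partial_\phi$, and put $P_k(\phi,\chi)=\partial^*_\phi\partial^*_\chi H_2(\xi_k)$. Explicitly, with the $H_j$ evaluated at $\xi_k$,
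$$P_k(\phi,\chi)=\phi_k\chi_kH_0+(\phi_k\,\chi^\circ\!\cdot\xi+\chi_k\,\phi^\circ\!\cdot\xi)H_1+\big((\phi^\circ\!\cdot\xi)(\chi^\circ\!\cdot\xi)-\phi^\circ\!\cdot\chi^\circ\big)H_2.$$
This form is bilinear and symmetric, and its Gaussian mean is zero. Consider the vector field
$$V_k(\phi,\chi)=P_k(\phi,\phi+\chi)\,\chi-P_k(\chi,\phi+\chi)\,\phi.$$
It satisfies
$$\mathbb E[\partial_{V_k(\phi,\chi)}G]=0.\tag{3.14}$$
Indeed, for smooth $G$, each of the two terms integrates by parts to $\mathbb E[H_2(\xi_k)\partial_\phi\partial_\chi\partial_{\phi+\chi}G]$. Mollification extends (3.14) to $C^1$ functions whose gradient has polynomial growth.

We use the same formulas for the random vectors $\phi^k_l$. By (I), both (3.14) and the centring of $P_k$ remain true for them, conditionally on $\mathcal D$ and $\xi_1,\dots,\xi_{k-1}$.

A *block of generation $g$* is a set $I=\{i2^g+1,\dots,(i+1)2^g\}$ contained in $\{1,\dots,m\}$. Write $l=\max I$, $T_I=T_l$ and $\hat h_I=\hat h([T_{\min I},T_I])$, and define
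$$K_I=\sum_{k\in I}P_k(\phi^k_l,\phi^k_l)\,v_k.$$
In particular $K_{\{k\}}=H_0(\xi_k)v_k$. If $g\ge1$, let $I'$ and $I''$ be the left and right halves of $I$, let $l'=\max I'$, and set
$$V_I=\sum_{k\in I'}V_k(\phi^k_{l'},\phi^k_l),\qquad D^I=\partial_{V_I}X,\qquad R_I=D^I_{T_I}-(K_{I'}+K_{I''}-K_I).$$
We define
$$D=D^0-\sum_{|I|\ge2}D^I.$$
The identity in (3.5) follows from (3.14).

With $\phi=\phi_{l'}^k$ and $\chi=\phi_l^k$ in the $k$-th term, bilinearity gives
$$R_I=\sum_{k\in I'}\Big[P_k(\phi,\phi+\chi)(\partial_\chi X_{T_I}-v_k)-P_k(\chi,\phi+\chi)(\partial_\phi X_{T_I}-v_k)\Big].$$
By (3.11), each weight $P_k$ here is $O(\Lambda^2(|\phi|^2+|\chi|^2))$ on $\Omega_0$. By (3.12), their absolute values sum to $O(\Lambda^4)$, and the same holds for the weights in $K_I$. Using (3.9), (3.12) and (3.13), we get on $\Omega_0$
$$|K_I|\preccurlyeq\Lambda^4\varrho,\qquad(D^I)^*\preccurlyeq\Lambda^6\varrho,\qquad|R_I|\preccurlyeq\Lambda^{15/2}\varrho\,\hat h_I^{1/2}.\tag{3.15}$$

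The variable $R_I$ depends only on $\mathcal D$ and $(\xi_j)_{j\le\max I}$. Its conditional mean given $\mathcal D$ and $(\xi_j)_{j<\min I}$ is zero, by (3.14) with $G=X_{T_I}$ and by the centring of $P_k$. So the $R_I$ of one generation are martingale differences. Within a generation, $\sum\hat h_I\le\Lambda^{-4}$ on $\Omega_0$. Hence (P1) gives
$$\Big\|\sup_t\Big|\sum_{|I|=2^g,\ T_I\le t}R_I\Big|\Big\|_p\preccurlyeq\Lambda^{11/2}\varrho.\tag{3.16}$$

#### 3.5.6 Upper bound for $D$

The process $D$ is not adapted, so we first keep only the completed blocks. Put
$$\bar D_t=D^0_t-\sum_{T_I\le t}D_t^I,\qquad\Theta=\sum_{g\ge1}\max_{|I|=2^g}(D^I)^*.$$
Since $D^I$ vanishes before $T_{\min I}$, at most one block of each generation contributes to $D_t-\bar D_t$. Thus $(D-\bar D)^*\le\Theta$. On $\Omega_0$ there are $O(\Lambda)$ generations, so $\|\Theta\|_p\preccurlyeq\Lambda^7\varrho$.

The vector $V_I$ is known at time $T_I$. Therefore (3.2) gives $\bar D=S+\mathcal B(U)$, where
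$$S_t=\sum_{T_k\le t}K_{\{k\}}-\sum_{T_I\le t}D^I_{T_I},\qquad U_s=D^0_{\underline s}-\sum_{T_I<s}D^I_{\underline s}.$$
The process $U$ is predictable. Counting blocks as above shows that $|U_s-\bar D_{\underline s}|\le\Theta$.

The terms $K$ in $S_t$ telescope. What remains is the sum of $K_I$ over the maximal completed blocks, minus $\sum_{T_I\le t}R_I$. There is at most one maximal completed block in each generation. So (3.15) and (3.16) give $\|S^*\|_p\preccurlyeq\Lambda^{13/2}\varrho$. By (3.3),
$$\|\bar D^*\|_p\le\|S^*\|_p+C\kappa\big(\|\bar D^*\|_p+\|\Theta\|_p\big).$$
Since $\kappa$ is small, we conclude that $\|D^*\|_p\preccurlyeq\Lambda^7\varrho$. This proves (3.5), and with it Proposition 3.7 and Theorem 3.2. ∎

### 3.6 Proof of Theorem 3.3

We construct an adapted sequence $\widehat X_{t_i}=\widehat X_{t_{i-1}}+\Phi_i(\widehat X_{t_{i-1}})+G_i$, started at $X_0$, with the law of the scheme. By (S2) and Lemma 3.1, it suffices to bound $\|S^*\|_p$, where
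$$S_i=\sum_{j\le i}\big(G_j-Y_j(\widehat X_{t_{j-1}})\big).$$

Divide each step into deterministic substeps on which $\iint_{|z|<\varepsilon}\omega^2d\nu\,dt\le\delta^2$. Let $y$ be the small-jump integral at $x$ over a substep, divided by a number that is at least $1+|x|$. Its variance $v$ is at most $\delta^2$, and its $j$-th cumulant is at most $\delta^{j-2}v$ in absolute value. Hence
$$\mathbb E|y|^q\le C_q\delta^{q-2}v\qquad(q\ge2).\tag{3.17}$$

By (P4), $\mathcal W_p(Y_i(x),\mathcal N(0,\mathsf V_i(x)))\preccurlyeq\delta(1+|x|)$. Use the quantile coupling on each step, randomised by an auxiliary variable. Then $S$ is a martingale and $\|S^*\|_p\preccurlyeq\delta\sqrt n$. This is the argument of [7], with randomisation in place of their absolute continuity assumption.

For the second bound, put
$$\ell=\log(\sigma/\delta)\ge1,\qquad\lambda=(\ell e^{-\ell})^{2/3}<1,\qquad\mu=\frac\lambda{C_0\delta^2},\qquad Q_0=\frac{(2p+2)\ell}\mu,$$
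where $C_0\ge1$ is a large absolute constant. We must achieve $\|S^*\|_p\preccurlyeq\lambda\sigma$.

#### 3.6.1 Construction of $\widehat X$

The *level* $r_i$ of step $i$ is the least integer such that $2^{r_i}\ge1+\max_{j<i}|\widehat X_{t_j}|$. For each level $r$ that is used, we write a continuous path $B^r$ piece by piece and read it with a delay. The path begins with an auxiliary Brownian piece of length $Q_0$.

Number the substeps of level $r$ by $k=1,2,\dots$. Let $y_k$ be $2^{-r}$ times the small-jump integral over substep $k$, evaluated at the current frozen value of $\widehat X$. Let $v_k$ be its conditional variance, so that $\sum v_k\le\sigma^2$. At substep $k$ we do the following.

1. Given $y_k$, use an auxiliary variable to sample the stopped Brownian path of (P3) that ends at $y_k$. Let $\tau_k$ be its duration.
2. Put $\theta_k=\sqrt{1-\lambda}$ if $Q_{k-1}>Q_0$, and $\theta_k=\sqrt{1+\lambda}$ otherwise. Put $Q_k=Q_{k-1}+\theta_k^2\tau_k-v_k$.
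3. Rescale the path by $\theta_k$ in space and $\theta_k^2$ in time, and append it to $B^r$.
4. If the unread part of $B^r$ is shorter than $v_k$, make up the shortfall with an auxiliary Brownian piece. Read the next portion of length $v_k$, and call its increment $g_k$.

Let $G_i$ be $2^{r_i}$ times the sum of the $g_k$ over the substeps of step $i$. The resulting sequence is adapted.

To identify its law, condition on the $\sigma$-field $\mathcal O$ generated by $X_0$, the large jumps and the grid increments of $W$. Given all earlier pieces, each appended piece is a stopped Brownian motion. Continue every $B^r$ after its last piece by an independent Brownian motion. Levels are used in increasing order, so the $B^r$ are independent Brownian motions, independent of $\mathcal O$.

At step $i$ we read a length $4^{-r_i}\mathsf V_i(\widehat X_{t_{i-1}})$ of $B^{r_i}$. Both the level and the length depend only on $\mathcal O$ and on the portions already read. By the strong Markov property, given these, $G_i$ has law $\mathcal N(0,\mathsf V_i(\widehat X_{t_{i-1}}))$. So $\widehat X$ is a version of the scheme.

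#### 3.6.2 Control of the delay

Fix a level that is used, and condition on $\mathcal O$ and on everything constructed before this level starts. By (P3) and (3.17), we may choose $C_0$ so that
$$\mathbb E_{k-1}(\theta_k^2\tau_k-v_k)^2\le C_0\delta^2v_k.$$
The same results show that, for a large fixed $q$,
$$\mathbb P(\exists k:\ 2\mu\tau_k>1)\le C_q\lambda^qe^{2\ell}\preccurlyeq e^{-2p\ell}.$$

Define $F_k^\pm=e^{\pm\mu(Q_k-Q_0)}\mathbf 1\{2\mu\tau_j\le1\text{ for all }j\le k\}$. We have $e^x\mathbf 1_{\{x\le1\}}\le1+x+x^2$ for all real $x$, so
$$\mathbb E_{k-1}F^\pm_k\le F^\pm_{k-1}\big(1\pm\mu(\theta_k^2-1)v_k+\mu\lambda v_k\big).$$
If $F^\pm_{k-1}>1$, the choice of $\theta_k$ makes the bracket equal to $1$. Otherwise the right-hand side exceeds $F^\pm_{k-1}$ by at most $2v_k/\delta^2$. Hence
$$F_k^\pm+2\delta^{-2}\Big(\sigma^2-\sum_{j\le k}v_j\Big)$$
is a nonnegative supermartingale whose initial value is at most $3e^{2\ell}$. Since $\mu Q_0=(2p+2)\ell$, the maximal inequality gives
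$$\mathbb P(0<Q_k<2Q_0\text{ for all }k)\ge1-Ce^{-2p\ell}.\tag{3.18}$$

#### 3.6.3 Upper bound for $S$

On the event in (3.18), no shortfall occurs. With $s_k=\sum_{j\le k}v_j$, we then have
$$\sum_{j\le k}(y_j-g_j)=\sum_{j\le k}(1-\theta_j)y_j+B^r(s_k+Q_k)-B^r(s_k)-B^r(Q_0).$$
By (P1) and (3.17), the maximum of the sum on the right has $L^p$-norm $O(\lambda\sigma)$. The other terms are controlled by the modulus of continuity of $B^r$ on $[0,\sigma^2+2Q_0]$ at lag $2Q_0$. Since $Q_0\ge\delta^2$, this modulus has $L^p$-norm
$$O\big(\sqrt{Q_0\ell}\big)=O\big(\delta\ell/\sqrt\lambda\big)=O(\lambda\sigma).$$

Put $\mathcal E_r=\max_k|\sum_{j\le k}(y_j-g_j)|$, and $\mathcal E_r=0$ for unused levels. Its conditional $L^{2p}$-norm is $O(\sigma)$. The complement of the event in (3.18) thus contributes $O(\sigma e^{-\ell})=O(\delta)$. So the conditional $L^p$-norm of $\mathcal E_r$ is $O(\lambda\sigma)\mathbf 1_{\{r\text{ is used}\}}$.

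Finally, $S^*\le\sum_r2^r\mathcal E_r$. Subtract the conditional means and apply the second inequality of (P1) in the index $r$. This gives
$$\|S^*\|_p\preccurlyeq\lambda\sigma\,\|2^{r_n}\|_p\preccurlyeq\lambda\sigma\,\|1+\widehat X^*\|_p\preccurlyeq\lambda\sigma.\qquad∎$$

## 4 Optimality of the rates

In this section $T=1$ and the grid is uniform.

### 4.1 A lower bound for Lévy processes

**Proposition 4.1.** *Let $M$ be a centred real Lévy process with respect to some filtration. Suppose that its jumps are bounded by $\delta$, that $\mathbb EM_1^2=\sigma^2\ge\delta^2$, and that $\mathbb EM_1^3\ge c_0\delta\sigma^2$ with $c_0>0$. Let $(G_{t_i})$ have the law of $(\sigma B_{t_i})$ for a Brownian motion $B$, and put $r=\|\max_i|G_{t_i}-M_{t_i}|\|_2$.*

*Then $r\ge c\delta$. If $G$ is adapted, then $r\ge c\min\{\delta\sqrt n,\delta^{2/3}\sigma^{1/3}\}$. The constant $c>0$ depends only on $c_0$.*

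*Proof.* By scaling, take $\sigma=1$, and put $Z=G-M$ on the grid. Each moment of $M^*$ and $G^*$ is bounded by a constant depending only on its order. The first claim follows from
$$c_0\delta\le\mathbb E[M_1^3-G_1^3]\le Cr.$$

Now let $G$ be adapted, and put $m=\min(n,\lceil\delta^{-2/3}\rceil)$. Choose grid points $0=s_0<\dots<s_m=1$ with $h_k=s_k-s_{k-1}\le2/m$. For a path $x$ with increments $\Delta_kx$ between these points, define
$$F(x)=\sum_{k\le m}\Big[\tfrac13(\Delta_kx)^3-h_k\Delta_kx+\big((\Delta_kx)^2-h_k\big)(x_1-x_{s_k})\Big].$$
Then $\mathbb EF(G)=0$ and $\mathbb EF(M)=\frac13\mathbb EM_1^3$. We expand $F(M+Z)$ around $M$.

*The linear term.* Let $\mathsf Q_k=\sum_{j\le k}((\Delta_jM)^2-h_j)$, which is a martingale. The linear term is
$$\sum_k\big[\mathsf Q_k+2\Delta_kM\,(M_1-M_{s_k})\big]\Delta_kZ.$$
Because $Z$ is adapted, its expectation is $\mathbb E[\mathsf Q_mZ_1]$. Since $\mathbb E\mathsf Q_m^2\le4/m+\delta^2\le6/m$, this expectation is $O(r/\sqrt m)$.

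*The remainder.* It equals
$$\sum_k\Big[(\Delta_kZ)^2(M_1-M_{s_k})+(\Delta_kZ)^2\big(\Delta_kM+\tfrac13\Delta_kZ\big)+\Delta_kZ\,(2\Delta_kM+\Delta_kZ)(Z_1-Z_{s_k})\Big].$$
The first summands have mean zero, again because $Z$ is adapted. The others are bounded in total by $8(Z^*)^2\Xi$, where $\Xi=\sum_k(|\Delta_kM|+|\Delta_kG|)$.

We have $\mathbb E\Xi\le2\sqrt m$. Applying (P1) to $M$ and $G$ separately gives $\|\Xi-\mathbb E\Xi\|_8\le C$. By Hölder's inequality,
$$\mathbb E[(Z^*)^2\Xi]\le2r^2\sqrt m+r^{3/2}\|Z^*\|_4^{1/2}\|\Xi-\mathbb E\Xi\|_8\le2r^2\sqrt m+Cr^{3/2}.$$

Since $2r^{3/2}\le r/\sqrt m+r^2\sqrt m$, we arrive at
$$c_0\delta\le C\big(r/\sqrt m+r^2\sqrt m\big).$$
So either $r\ge c\delta\sqrt m$, or $r\ge c\delta^{1/2}m^{-1/4}$. By the choice of $m$, each alternative gives the claim. ∎

### 4.2 Proof of Theorem 3.4

Take $X_0=0$, $a=b=0$ and $c(t,x,z)=z$. Let $\nu$ put mass $z_j^{-\beta}$ at $z_j=2^{-j!}$ for each $j\ge1$. Then (1.2) and $\mathbf H(p)$ hold, and $\widetilde X=X$.

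Take $\varepsilon_j=2z_j$ with $j$ large. The compensated small jumps $M$ satisfy the hypotheses of Proposition 4.1 with $\delta=z_j$, with $\sigma^2$ of order $z_j^{2-\beta}$, and with $c_0$ independent of $j$. The large jumps belong to the lattice $z_{j-1}\mathbb Z$.

Let $\widehat X$ be any version. Up to a deterministic drift, its increments are independent, and each has the law of a lattice variable plus an independent Gaussian. On an extension of the space, split each increment into these two parts according to their conditional law given the sum, using a new independent uniform variable at each step.

The Gaussian parts form a walk $G$ as in Proposition 4.1. If $\widehat X$ is adapted, then $G$ is adapted to the enlarged filtration, in which $M$ is still a Lévy process.

At every grid point, $\widehat X-X$ differs from $Z=G-M$ by an element of $z_{j-1}\mathbb Z$. So $|Z|\le|\widehat X-X|$ whenever $|Z|\le z_{j-1}/2$. By Markov's inequality, for every $q$,
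$$\|Z^*\|_2\le\mathrm{Err}_2(\widehat X)+\|Z^*\mathbf 1_{\{Z^*>z_{j-1}/2\}}\|_2\le\mathrm{Err}_2(\widehat X)+C_q\,\sigma(\sigma/z_{j-1})^q.$$
Since $z_{j-1}=z_j^{1/j}$, the last term is $o(z_j)$ for a large fixed $q$, uniformly in $n$. After discarding finitely many $j$, both claims follow from Proposition 4.1. ∎

## 5 Concluding remarks

The exponents of $\varepsilon$ obtained here are optimal, but we have not determined the logarithmic factors. The power $14$ comes from the method, and the KMT theorem suggests that a smaller power should suffice. The construction behind Theorem 3.3 uses a scalar time change, so the adapted rate for $d\ge2$ is not covered.

Theorem 3.4 is a worst-case statement over the class (1.2), and particular equations may behave better. For $\nu(dz)=z^{-1-\beta}\mathbf 1_{(0,1)}(z)dz$, Proposition 4.1 gives the same lower bounds for all small $\varepsilon$, among versions that keep the large jumps of $X$ as in [7].

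## A Appendix: a self-normalised bound

We use the notation of Section 3.5. The supermartingale in the proof is classical; see [3].

**Lemma A.1.** *Let $M$ be an $\mathbb R^d$-valued martingale started at $0$, of one of two kinds:*

- *a sum of Brownian and compensated Poisson integrals, with $\mathcal Q=[M]+\langle M\rangle$ summed over the coordinates;*
- *a sum $\sum_ju_j\xi_j$ of independent standard Gaussians with predictable coefficients, with $\mathcal Q=\sum_j|u_j|^2$.*

*Suppose that $\mathbb E\mathcal Q^*\le\delta^{-C}w^2$. Then, outside a negligible event, $|M_t|\le\Lambda(\mathcal Q_t^{1/2}+\delta^2w)$ for all $t$.*

*Proof.* For each coordinate $M^{(i)}$ and each real $s$, the process $\exp(sM^{(i)}-s^2\mathcal Q/2)$ is a supermartingale. In the second case this is immediate. In the first it follows from Itô's formula and the inequality $e^{x-x^2/2}\le1+x+x^2/2$. Hence, for every $y>0$,
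$$\mathbb P\big(\exists t:\ \mathcal Q_t\le y,\ |M_t|>\Lambda\sqrt{y/2}\big)\le2d\,e^{-\Lambda^2/(4d)}.$$
By Markov's inequality, the event $\{\mathcal Q^*>e^{\Lambda^2}w^2\}$ is negligible. Outside it, $\mathcal Q_t+\delta^4w^2$ lies in one of $O(\Lambda^2)$ dyadic intervals $(y/2,y]$. A union bound over these intervals concludes. ∎

## References

[1] L. Ambrosio, N. Gigli, G. Savaré. *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. Birkhäuser, 2008.

[2] S. Asmussen, J. Rosiński. Approximations of small jumps of Lévy processes with a view towards simulation. *J. Appl. Probab.* 38, 2001.

[3] M. T. Barlow, S. D. Jacka, M. Yor. Inequalities for a pair of processes stopped at a random time. *Proc. London Math. Soc.* 52, 1986.

[4] D. Bartl, M. Beiglböck, G. Pammer, S. Schrott, X. Zhang. The Wasserstein space of stochastic processes in continuous time. arXiv:2501.14135.

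[5] J.-M. Bismut. *Large Deviations and the Malliavin Calculus*. Birkhäuser, 1984.

[6] S. G. Bobkov. Berry–Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances. *Probab. Theory Related Fields* 170, 2018.

[7] M. Bossy, P. Maurer. On the $\varepsilon$–Euler–Maruyama scheme for time-inhomogeneous jump-driven SDEs. arXiv:2401.09338, version of August 2025.

[8] J.-C. Breton, N. Privault. Integrability and regularity of the flow of stochastic differential equations with jumps. *Theory Probab. Appl.* 65, 2020.

[9] D. L. Burkholder. Distribution function inequalities for martingales. *Ann. Probab.* 1, 1973.

[10] M. B. Cohen, C. Musco, J. Pachocki. Online row sampling. arXiv:1604.05448.

[11] S. Dereich. Multilevel Monte Carlo algorithms for Lévy-driven SDEs with Gaussian correction. *Ann. Appl. Probab.* 21, 2011.

[12] N. Fournier. Simulation and approximation of Lévy-driven stochastic differential equations. *ESAIM Probab. Stat.* 15, 2011.

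[13] P. Hall, C. C. Heyde. *Martingale Limit Theory and Its Application*. Academic Press, 1980.

[14] J. Komlós, P. Major, G. Tusnády. An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* 32, 1975.

[15] V. Konakov, D. Kucher, E. Mammen. Strong invariance principles for diffusions, Markov chains and their perturbations. arXiv:2606.11142.

[16] H. Kunita. Stochastic differential equations based on Lévy processes and stochastic flows of diffeomorphisms. In *Real and Stochastic Analysis*, Birkhäuser, 2004.

[17] R. Lassalle. Causal transport plans and their Monge–Kantorovich problems. *Stoch. Anal. Appl.* 36, 2018.

[18] D. Platonov, V. Knopova. Strong convergence rates for Euler schemes of Lévy-driven SDE using dynamic cutting. arXiv:2504.11988.

[19] C. Villani. *Optimal Transport: Old and New*. Springer, 2009.

[20] A. Yu. Zaitsev. Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments. *ESAIM Probab. Stat.* 2, 1998.

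[21] X. Zhang. A multi-dimensional central limit bound and its application to the Euler approximation of Lévy SDEs. arXiv:1609.08037.
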